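# Self-termination of a Turing pattern after a prescribed number of segments

Claude

*Autonomous unpublished manuscript*

## Abstract

The arrest of a Turing pattern after a prescribed number of segments is studied in a growing one-dimensional system. Morgado, Signon, Nowakowski and Lemarchand found numerically that a reservoir gradient can end the pattern at a prescribed position, and asked how the system could count its segments instead. A local mechanism is proposed, in which the edges of the segments emit a messenger that stops growth. We prove that, for gentle gradients and slow growth, the nonlinear equations lead from a patternless state to a stable pattern with exactly $N$ segments. The same mechanism works throughout any compact set of supercritical rate constants and diffusion coefficients, however much the wavelength varies. The segments decrease in height and width. Their spacing decreases in the damped end of the pattern but, contrary to the linear prediction, increases in its saturated part.

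## 1 Introduction

Embryos of the same species form nearly the same number of somites even when their sizes differ [1]. The reaction-diffusion mechanism of Turing [2] supplies a wavelength but no number, so a finite segmented structure also needs a stopping rule.

Morgado, Signon, Nowakowski and Lemarchand [3] proposed to raise the concentration of the inhibitor reservoir at a chosen place. Using linear stability analysis and a simulation for one parameter set, they found that the pattern then fades out with a decreasing wavelength. They noted that this fixes the length of the pattern but not the number of segments, and left open the mechanism by which a system could count.

Patterns in gradients have been studied through wavenumber selection [4], WKB theory [5,6] and amplitude equations [7]. Painlevé II fronts have been established for the Allen–Cahn equation [8], and moving ramps have been analysed asymptotically for the complex Ginzburg–Landau equation [9]. These works do not control the number of stripes. Size-sensing species can adapt the wavelength to the length of the system [10,11], and signals from formed segments can stop a segmentation clock [12]. In those models the number of segments still depends on the dynamical parameters. Meinhardt proposed that successive segments activate successive genes [13].

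Here the counting question of [3] is answered with two auxiliary species, whatever the target number. The circuit uses Meinhardt's idea that compartment boundaries act as signalling centres [14], and the classical recovery of a perimeter from short-range diffusion [15]. We prove that the number of segments obtained is exact, and is independent of the six dynamical parameters and of the growth history. The termination itself is also proved for the nonlinear equations, including existence, stability and convergence in time. The proof concerns weak patterns and slow growth.

Section 2 defines the model. Section 3 states and proves the theorem. Section 4 discusses its scope.

## 2 Model

The pattern is generated by the scheme of [3],
$$
\mathrm A\xrightarrow{k_1}\mathrm R_1,\qquad 2\mathrm A+\mathrm B\xrightarrow{k_2}3\mathrm A,\qquad \mathrm B\underset{k_{-3}}{\overset{k_3}{\rightleftharpoons}}\mathrm R_2,
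$$
with equations
$$
\begin{aligned}
\partial_tA&=-k_1A+k_2A^2B+D_A\partial_x^2A,\\
\partial_tB&=k_{-3}R_2-k_3B-k_2A^2B+D_B\partial_x^2B .
\end{aligned}\tag{1}
$$
Write $\mathbf k=(k_1,k_2,k_3,k_{-3},D_A,D_B)$. The relevant uniform state is
$$
A_T=\frac{k_{-3}R_2+\sqrt{(k_{-3}R_2)^2-4k_1^2k_3/k_2}}{2k_1},\qquad B_T=\frac{k_1}{k_2A_T}.
$$
Set $\tau=D_A/D_B$, $\kappa=\tau k_3/k_1$ and $\sigma=\tau k_2A_T^2/k_1$. The quantity $\sigma$ increases with $R_2$.

Measure time in units of $1/k_1$ and length in units of $\sqrt{D_A/k_1}$. The growth rates of a mode of squared wavenumber $K$ are then the eigenvalues of $\mathrm{diag}(1,\tau)^{-1}M(K)$, where
$$
M(K)=\begin{pmatrix}1-K&1\\-2\sigma&-\kappa-\sigma-K\end{pmatrix},\qquad \det M=(K-Q)^2+s(1+K),\tag{2}
$$
and
$$
Q=\sqrt{2(1-\kappa)}-1,\qquad p=1-Q,\qquad s=\sigma-p^2/2 .
$$
The Turing threshold $s=0$ defines a reservoir concentration $R_c(\mathbf k)$. The critical wavenumber is $q=\sqrt Q$. The critical wavelength is $\lambda_c=2\pi/q$, or $2\pi\sqrt{D_A/(k_1Q)}$ in the original units.

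We call $\mathbf k$ *admissible* if
$$
Q>0,\qquad \tau<1-2Q,\qquad G(Q):=46Q^4+32Q^3-120Q^2+91Q-19>0.\tag{3}
$$
The second condition makes the trace negative for all $K\ge0$ and $s\ge0$. The third says that the bifurcation is supercritical, as shown below. Since $G$ increases on $(0,\sqrt2-1)$, it amounts to $\kappa<\kappa_*\approx0.099$. The values used in [3], $\kappa=0.075$ and $\tau=0.1$, are admissible.

We now describe growth and counting in the original units. The system occupies $0\le x\le L(t)$, and a gentle reservoir gradient follows its tip:
$$
R_2=\Phi\big(\varepsilon^3(L-x)\big),\qquad 0<\varepsilon\ll1 .\tag{4}
$$
Given a compact set $\mathcal K$ of admissible parameters, we take $\Phi$ smooth, positive, nonincreasing and constant near $0$. We require it to cross each value $R_c(\mathbf k)$, $\mathbf k\in\mathcal K$, with nonzero slope. A smoothed piecewise linear profile will do. The gradient is not tuned to any particular threshold.

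The ratio of the rates of production and removal of the activator is
$$
S=k_2AB/k_1 .
$$
It equals $1$ in the uniform state for every $\mathbf k$. For a fixed $\theta>0$, a *segment* is a connected component of $\{x:S>1+\theta\varepsilon\}$, and its *height* is its maximum of $S$.

Let $h_0(S)$ be the indicator of $S>1+\theta\varepsilon$. A *switch of tolerance $\delta$* is a smooth function $h$ with values in $[0,1]$ such that $|h-h_0|\le\delta$ whenever $|S-1-\theta\varepsilon|\ge\delta$. A steep Hill function is an example.

A signal produced throughout the segments would measure their total size, which changes with the wavelength. We therefore use their edges. Segments emit a species F of short range $\ell$. Outside the segments, F catalyses the production of a messenger E:
$$
\partial_tF=k_4\big(\ell^2\partial_x^2F+h(S)-F\big),\qquad 
\partial_tE=D_E\partial_x^2E+k_5F\big(1-h(S)\big).\tag{5}
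$$
The boundary conditions are homogeneous Neumann, except for a weak activator source at the origin and absorption of the messenger at the tip:
$$
-D_A\partial_xA(0,t)=j\varepsilon^2,\qquad -D_E\partial_xE(L,t)=k_6E(L,t).
$$
The messenger inhibits growth:
$$
\dot L=V(t)\Big(1-\frac{E(L,t)}{E_N}\Big)_+,\qquad E_N=\frac{k_5\ell}{k_6}\Big(N-\frac34\Big).\tag{6}
$$
All interactions are local. The target number $N$ enters only through $E_N$.

## 3 Results

Let $\xi$ be the point at which the profile (4) equals $R_c$; it is negative while the system is short. Let $x_i$ be the position of the maximum of $S$ in the $i$-th segment, and let $\lambda_i=x_{i+1}-x_i$.

**Theorem.** *Fix $\mathcal K$ and $\Phi$ as above, and positive constants $j,\theta,\Lambda,L_0,k_4,k_5,k_6,D_E$. There is $r_0>0$ such that, for each sufficiently small $\varepsilon$, one can choose $\ell$, a switch $h$ and $V_0>0$ with the following property. Take*

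- *any $\mathbf k\in\mathcal K$ and any integer $1\le N\le\Lambda/\varepsilon$;*
- *any continuous $V$ with $0\le V\le V_0$ and $\int_0^\infty V\,dt=\infty$;*
- *any initial state with $L=L_0$, $F=E=0$, and $(A,B)$ within $r_0$ in $H^1$ of the uniform state $(A_T,B_T)$.*

*Then:*

*(i) The solution of (1), (4)–(6) exists for all time, and $L(t)$ tends to a finite limit $L_\infty$. The concentrations converge to a steady state that is exponentially stable on $[0,L_\infty]$ and has exactly $N$ segments.*

*(ii) In this state $x_i=(i-1)\lambda_c+O(\varepsilon)$. The heights strictly decrease with $i$. So do the widths, after the first segment, which is a half segment attached to $x=0$.*

*(iii) There is $R$, depending only on $\mathcal K,\Phi,j$, such that for $2\le i\le N-2$,*
$$
\lambda_{i+1}<\lambda_i\ \text{ if }\ x_i\ge\xi+R/\varepsilon,\qquad 
\lambda_{i+1}>\lambda_i\ \text{ if }\ R/\varepsilon\le x_i\le\xi-R/\varepsilon .
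$$
*Given $\Lambda_1>0$, if $\theta$ is small enough, the first zone contains the last $\Lambda_1/\varepsilon$ segments (all of them if there are fewer).*

For example, $\mathcal K$ may contain the parameters of [3] and all those obtained by multiplying both diffusion coefficients by a factor between $1$ and $100$. The length of the pattern then varies tenfold, and its number of segments does not change.

We first freeze $L$ and construct a continuous branch of stable steady states. We then show that segments appear one at a time along it and that the messenger counts them. The wavelength is treated last.

Except in Section 3.4, scaled units are used. Positive constants $c,C$ are independent of $\varepsilon$, $L$ and $\mathbf k\in\mathcal K$.

### 3.1 The envelope

Put $y=\varepsilon^3(x-\xi)$. Then $s=s_1y+O(y^2)$ with $s_1>0$, and $s>0$ for $y>0$. The tip lies at a fixed $y_c>0$, near which $s$ is constant.

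Write $A=A_T(1+u)$ and $B=B_T(1+v)$, using the local uniform state. With
$$
\gamma=A_T'/A_T=s'/(2\sigma)=O(\varepsilon^3),\qquad n=u^2+2uv+u^2v,
$$
Eq. (1) becomes
$$
\begin{aligned}
\partial_tu&=u''+2\gamma u'+u+v+n+(\gamma^2+\gamma')(1+u),\\
\tau\partial_tv&=v''-2\gamma v'-2\sigma u-(\kappa+\sigma)v-\sigma n+(\gamma^2-\gamma')(1+v).
\end{aligned}\tag{7}
$$
At $x=0$,
$$
u'=-\gamma(1+u)-\tilde\jmath\varepsilon^2,\qquad v'=\gamma(1+v),\qquad \tilde\jmath=j/(A_T\sqrt{k_1D_A}).
$$
At $x=L$, $u'=v'=0$.

Let $\psi=pu+v$, $m=2Q-1$ and $\chi=p(1+Q)/2$. Up to $O(\varepsilon^6)$, the steady equations are
$$
\begin{aligned}
u''+Qu+\psi+n&=-2\gamma u',\\
\psi''+Q\psi+\chi n&=s\big((1+Q)u+\psi+n\big)-2\gamma(2pu'-\psi'),
\end{aligned}\tag{8}
$$
where $n=mu^2+2u\psi-pu^3+u^2\psi$.

One scaling will cover the whole growth, including the stage far from threshold. Fix a large constant $\nu_0$ and set
$$
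\rho^2=\max\{\varepsilon^2,\,y(0)/\nu_0\},\qquad \eta=\varepsilon/\rho,\qquad \nu=y(0)/\rho^2,\qquad X=\rho x .
$$
Then $y=\rho^2(\nu+\eta^3X)$. Let $L_1$ be the length at which $\nu=-\nu_0$. For $L_0\le L\le L_1$, the pair $(\nu,\eta)$ lies on the compact arc
$$
\Gamma=\{\nu=\nu_0,\ 0\le\eta\le1\}\cup\{|\nu|\le\nu_0,\ \eta=1\}.
$$

We identify the envelope equation by the usual Ginzburg–Landau expansion (see [16] for this model). It is justified in Section 3.2. Write
$$
u=u_0+\operatorname{Re}(\alpha e^{iqx}+u_2e^{2iqx}+\dots),
$$
with coefficients depending on $X$ and $\alpha=O(\rho)$. Expand $\psi$ and $n$ in the same way, with first harmonics $\beta$ and $n_1$.

On harmonic $l$, the operator $\partial_x^2+Q$ acts at leading order as $\Delta_l=(1-l^2)Q$. Hence, for $l\ne1$,
$$
u_l=U(\Delta_l)\,n_l,\qquad \psi_l=-\frac{\chi}{\Delta_l}n_l,\qquad U(\Delta)=\frac{\chi-\Delta}{\Delta^2}.\tag{9}
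$$
Here $n_0=m|\alpha|^2/2$ and $n_2=m\alpha^2/2$ at leading order. Through order $\rho^4$,
$$
\begin{aligned}
n_1={}&2\alpha(mu_0+\psi_0)+\bar\alpha(mu_2+\psi_2)-\tfrac34p|\alpha|^2\alpha\\
&+2\beta u_0+\bar\beta u_2+\tfrac14(2|\alpha|^2\beta+\alpha^2\bar\beta).
\end{aligned}\tag{10}
$$
The first equation of (8) gives $\beta=-2iq\alpha'+O(\rho^3)$. With $W(\Delta)=mU(\Delta)-\chi/\Delta$, we obtain $n_1=-g|\alpha|^2\alpha+O(\rho^4)$, where
$$
g=\frac{3p}4-mW(Q)-\frac m2W(-3Q)=\frac{G(Q)}{36Q^2}>0 .
$$
For $\alpha=\rho a(X)$, the second equation of (8) and the boundary condition on $\psi'$ give
$$
a''=Pa,\qquad P=\frac{(1+Q)s_1(\nu+\eta^3X)+\chi ga^2}{4Q},\qquad a'(0)=-\eta^2J.\tag{11}
$$
Here $J=p\tilde\jmath/(2Q)$, evaluated at threshold.

**Lemma 1.** *For $\eta>0$, Eq. (11) has a positive solution on $X\ge0$, continuous in the parameters, with $a'<0$. Uniformly on $\Gamma$, this solution and its derivatives are $O(\eta^2e^{-cX})$. The quadratic form $\int_0^\infty(|f'|^2+P|f|^2)$ is uniformly positive. Moreover:*

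- *when $\nu=\nu_0$, $a\le C\eta^2\nu_0^{-1/2}$, with $C$ independent of $\nu_0$;*
- *when $\eta=1$, $P\ge-C$, with $C$ independent of $\nu$.*

*Proof.* Eq. (11) is the Euler–Lagrange equation of a coercive energy with boundary term $-\eta^2Ja(0)$. Replacing $a$ by $|a|$ does not raise this energy, which is strictly convex in $a^2$. There is thus a unique nonnegative minimizer. It is positive by uniqueness for the ODE, and continuous in the parameters by compactness.

At a first zero of $a'$ we would have $P\ge0$. Since $P$ strictly increases while $a'\ge0$, the function $a$ would then increase forever. Hence $a'<0$.

If $P\ge P_0>0$ on a half-line, then $a'^2=-2\int_X^\infty Paa'\ge P_0a^2$ there. This gives the decay and the bound for $\nu=\nu_0$.

Integration by parts gives
$$
\int_0^\infty\big(|f'|^2+P|f|^2\big)=\int_0^\infty a^2|(f/a)'|^2+\frac{\eta^2J}{a(0)}|f(0)|^2>0\qquad(f\neq0).\tag{12}
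$$
Positivity is uniform by compactness when $\eta=1$, and because $P\ge c$ when $\nu=\nu_0$.

Finally, by Sturm comparison, $P$ cannot stay below $-\pi^2$ on a unit interval. Since $P'$ is bounded above, $P\ge-C$. ∎

We now choose $\nu_0$ so large that $Qa\le\theta/2$ whenever $\nu=\nu_0$, and $Qa\ge2\theta$ on $[0,\Lambda\lambda_c+1]$ when $\nu=-\nu_0$. The last two assertions of the lemma make this possible.

### 3.2 A continuous branch of stable states

**Proposition 2.** *For small $\varepsilon$ and $L_0\le L\le L_1$, Eq. (7) has a steady state, continuous in $(L,\mathbf k)$, whose spectrum lies in $\operatorname{Re}\mu<0$. In the $C^2$ norm,*
$$
(u,v)=\varepsilon^6\bar{\mathbf w}(y)+\sum_{i=1}^{10}\rho^i\mathbf w_i(qx,X)+O(\varepsilon^2\rho^4).\tag{13}
$$
*Here $\bar{\mathbf w}$ is smooth and $\mathbf w_1=a(X)(1,-p)\cos qx$. Each $\mathbf w_i$ is a trigonometric polynomial whose coefficients, with their derivatives, are $O(\eta^2e^{-cX})$.*

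*Proof. Step 1: an approximate solution.* Define $\bar{\mathbf w}$ by
$$
\varepsilon^6M(0)\bar{\mathbf w}=-(\gamma^2+\gamma',\ \gamma^2-\gamma').
$$
It vanishes near the tip and cancels the inhomogeneous terms of (7) up to $O(\varepsilon^{12})$.

Expand the coefficients of (7) about $y=0$, and solve for the $\mathbf w_i$ in powers of $\rho$, with $(\nu,\eta)$ fixed. Let $a_i$ be the first harmonic of $u$ at order $\rho^i$, so that $a_1=a$.

At order $\rho^{i+1}$, the harmonics $l\ne1$ are determined algebraically by $a_1,\dots,a_i$, because $\Delta_l\ne0$. The first equation of (8) determines the first harmonic of $\psi$ at the same order. For $i\ge2$, the first harmonic of the second equation, at order $\rho^{i+2}$, then reads
$$
-a_i''+Pa_i+\frac{\chi g}{2Q}a^2\operatorname{Re}a_i=\text{known terms}.
$$
The condition on $u'(0)$ at order $\rho^i$ prescribes $\operatorname{Im}a_i(0)$. The condition on $\psi'(0)$ at order $\rho^{i+1}$ then prescribes $\operatorname{Re}a_i'(0)$.

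By Lemma 1, this Dirichlet problem and this Neumann problem are uniquely solvable, uniformly on $\Gamma$. Their solutions decay exponentially, because $P\ge c$ for large $X$. All the data carry a factor $\eta^2$, so each $\mathbf w_i$ does too.

The residual of the truncated sum is $O(\eta^2\rho^8)=O(\varepsilon^2\rho^6)$, in the equations and in the boundary conditions. Indeed, exponential decay absorbs the powers of $X$ in the Taylor remainders. For small $\rho$, the terms at $x=L$ are exponentially small, since $L\ge c\varepsilon^{-3}$. For $\rho$ bounded below, the whole sum is $O(\varepsilon^2)$, which suffices.

The boundary conditions are affine. Adding a function of the size of the residual therefore gives an approximation $\mathbf w_{\rm app}$ that satisfies them exactly. Note that $\mathbf w_{\rm app}=O(\rho\eta^2)=O(\varepsilon)$.

*Step 2: a resolvent bound.* Let $\mathcal L$ be the linearization of the evolution (7) at $\mathbf w_{\rm app}$, with the linearized boundary conditions. We claim that, for small $\varepsilon$,
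$$
\|\phi\|_\infty\le C\rho^{-2}\|(\mathcal L-\mu)\phi\|_\infty\qquad(\operatorname{Re}\mu\ge0).\tag{14}
$$
For large $|\mu|$ this is the usual sectorial estimate. Suppose that (14) fails along a sequence $\varepsilon\to0$ with $\mu$ bounded. We pass to subsequences freely.

In this step, $(u,\psi)$ denote the components of $\phi$. Define $\zeta(x)^2=\rho^2+|\mu|+y(x)_+$ and normalize
$$
\max_x\Big(|u|+|u'|+\frac{|\psi|+|\psi'|}{\zeta(x)}\Big)=1.\tag{15}
$$
Then $(\mathcal L-\mu)\phi=o(\rho^2)$. Let the maximum be attained at $x_*$, and write $\zeta=\zeta(x_*)$.

Suppose first that $\zeta$ has a positive limit. Translating to $x_*$ and reflecting at any limiting Neumann boundary, we obtain a nonzero bounded solution of the constant-coefficient eigenvalue problem on $\mathbb R$. In this problem $s\ge0$ and $(s,\mu)\ne(0,0)$. This is impossible by (2) and the negativity of the trace.

Hence $\zeta\to0$. Put $Z=\zeta(x-x_*)$ and $\tilde a=\rho a(\rho x)/\zeta$. The tip recedes to $Z=+\infty$. On bounded sets of $Z$, we have $\psi=O(\zeta)$, $s=O(\zeta^2)$, and
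$$
\begin{aligned}
u''+Qu+\psi+n_\phi&=\mu u+o(\zeta^2),\\
\psi''+Q\psi+\chi n_\phi&=\big((1+Q)s+p(1-\tau)\mu\big)u+o(\zeta^2).
\end{aligned}\tag{16}
$$
Here $n_\phi=2m\zeta\tilde a\,u\cos qx+O(\zeta^2)$ is the linearization of $n$.

Define $b=(b_1,b_2)$ by
$$
u=b_1\cos qx-b_2\sin qx,\qquad u'=-q(b_1\sin qx+b_2\cos qx),
$$
and define $d=(d_1,d_2)$ in the same way from $(\psi,\psi')/\zeta$.

Variation of constants in (16) gives $b'=O(\zeta)$. It also shows that, up to $O(\zeta)$, $d'$ is a combination of terms $\tilde ab_i$ times cubic monomials in $\cos qx$ and $\sin qx$. These monomials have zero mean. Integrating by parts, we get
$$
d=\tilde d+\tilde a\,\Pi(qx)b,\qquad \tilde d'=O(\zeta),
$$
where the matrix $\Pi$ contains only odd harmonics.

Thus $b$ and $\tilde d$ converge locally uniformly as functions of $Z$. Averaging the equation for $b$ gives, in the limit,
$$
\tilde d=2q(\partial_Zb_2,-\partial_Zb_1).
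$$
The limit $b$ is bounded. It is not identically zero, since otherwise $d\to0$ as well, contradicting (15).

If $x=0$ stays at a finite distance in $Z$, the boundary conditions give $b_2=d_2=0$ there in the limit. The entry of $\Pi$ linking $d_2$ to $b_1$ is a multiple of the zero-mean primitive of $\cos^3$, which vanishes at $0$. Hence $b_2=\partial_Zb_1=0$ at that boundary.

Now divide (16) by $\zeta$ and test it against $f(Z)e^{-ilqx}$, for $l=0,\pm2$ and $f$ smooth with compact support. Terms containing $\partial_Zf$ vanish in the limit, since the limit of $u$ has only first harmonics.

It follows that the harmonics $0$ and $2$ of $(u,\psi)/\zeta$ converge as distributions. Their limits are the first variations of (9) at $\alpha=\tilde a$, in the direction $b_1+ib_2$. (For complex $\phi$, apply this to its real and imaginary parts.)

By (10), the first harmonic of $n_\phi/\zeta^2$ therefore converges to the first variation of $-g|\alpha|^2\alpha$, with components $-g\tilde a^2(3b_1,b_2)$. Dividing the second equation of (16) by $\zeta^2$ and testing it against first harmonics gives
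$$
\begin{aligned}
4Q\,\partial_Z^2b_1&=\big((1+Q)\tilde s+p(1-\tau)\tilde\mu+3\chi g\tilde a^2\big)b_1,\\
4Q\,\partial_Z^2b_2&=\big((1+Q)\tilde s+p(1-\tau)\tilde\mu+\chi g\tilde a^2\big)b_2,
\end{aligned}\tag{17}
$$
where $\tilde s=\lim s/\zeta^2$ and $\tilde\mu=\lim\mu/\zeta^2$. There are two cases.

- **If $\varepsilon/\zeta\to0$**, then $\tilde a=0$ in the limit, $\tilde s$ is a nonnegative constant, and $\tilde s+|\tilde\mu|>0$. The coefficient in (17) is a nonzero constant with nonnegative real part. There is no nonzero bounded solution on a line, or on a half-line with a Dirichlet or Neumann condition.
- **If $\varepsilon/\zeta$ has a positive limit**, then so do $\eta$ and $\rho/\zeta$, and $\rho x_*$ is bounded. Eq. (17) holds on a half-line, and its bounded solutions decay. Multiply by $\bar b_i$, integrate, and take real parts. After rescaling to $X$, Eq. (12) forces $b=0$.

Both cases are contradictory, which proves (14).

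*Step 3: the exact solution.* The operator $\mathcal L$ has compact resolvent, so (14) gives $\|\mathcal L^{-1}\|\le C\rho^{-2}$. The residual is $O(\varepsilon^2\rho^6)$. The remaining nonlinearity is of order at least two and contains no derivatives.

The equation for the correction is therefore a contraction on a ball of radius $C\varepsilon^2\rho^4$ in the maximum norm. Its fixed point is continuous in $(L,\mathbf k)$, and the differential equation gives the same bound in $C^2$.

The correction changes $\mathcal L$ by $O(\varepsilon^2\rho^4)=o(\rho^2)$. Thus (14) persists and excludes spectrum in $\operatorname{Re}\mu\ge0$. ∎

### 3.3 Segments appear one at a time

**Lemma 3.** *Along this branch, any segments present have the properties in (ii). For each $N\le\Lambda/\varepsilon$ there is $L_+\le L_1$ such that there are at most $N$ segments for $L\le L_+$. At $L=L_+$ there are exactly $N$, with widths and gaps at least $c\sqrt\varepsilon$.*

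*Proof.* Since $S-1=u+v+uv$, Eq. (13) gives
$$
S-1=Q\rho\,a(\rho x)\cos qx+O(\varepsilon^2)
$$
in $C^2$. By the choice of $\nu_0$, there is no segment while $\nu=\nu_0$. We may therefore take $\eta=1$.

Fix $X_1\ge\Lambda\lambda_c+1$ such that $Qa<\theta/2$ beyond $X_1$. On $[0,X_1+1]$ we have $a\ge c$ and $a'\le-c$.

For a small fixed $c_0>0$, all segments lie in the *cells* where $\cos qx\ge c_0$, centred at the points $(i-1)\lambda_c$. In each cell with $\varepsilon x\le X_1$, the function $S$ is strictly concave, and its maximum lies within $O(\varepsilon)$ of the centre. Each cell thus contains at most one segment. In the first cell the maximum is at $0$, because $S'(0)<0$.

The expansion (13) is periodic in its fast variable. In the cells, therefore,
$$
S(x+\lambda_c)-S(x)=\varepsilon^2\lambda_cQa'(\varepsilon x)\cos qx+O(\varepsilon^3)\le-c\varepsilon^2 .\tag{18}
$$
Successive cell maxima decrease by at least $c\varepsilon^2$. For the first pair, use also $S(x_2)=S(\lambda_c)+O(\varepsilon^3)$.

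For $i\ge2$, Eq. (18) also shows that segment $i+1$, translated by $-\lambda_c$, lies strictly inside segment $i$. This proves the properties in (ii).

At $L=L_1$, the maximum in cell $N+1$ exceeds $1+\theta\varepsilon$. Let $L_+$ be the first length at which it equals this value. Up to $L_+$ there are at most $N$ segments. At $L_+$, the first $N$ maxima exceed the threshold by at least $c\varepsilon^2$. Since $|S''|\le C\varepsilon$, the widths are at least $c\sqrt\varepsilon$. The gaps are bounded below because the cells are separated. ∎

### 3.4 Counting and arrest of growth

We now fix $\varepsilon$ and return to the original units. Constants may depend on $\varepsilon$, but are uniform in $\mathbf k$ and $N$.

For each $L$, Eq. (5) has a unique steady solution. Integrating its second equation gives
$$
E(L)=\frac{k_5\ell}{k_6}\,\Sigma(L),\qquad \Sigma(L)=\frac1\ell\int_0^LF\big(1-h(S)\big)\,dx .
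$$
Let $\Sigma_0$ be the same quantity with $h_0$ in place of $h$.

For the sharp switch, $F$ is the convolution of $e^{-|x|/\ell}/(2\ell)$ with the evenly extended indicator of the segments. Hence $|F'|\le1/(2\ell)$. Between segments, $F=\ell^2F''$. So $\Sigma_0$ is the sum, over the interior edges, of $\ell$ times the derivative of $F$ directed into the segment.

Each edge thus contributes at most $1/2$, and
$$
\Sigma_0\le\text{number of segments}.
$$
At $L_+$ there are $2N-1$ interior edges, uniformly separated by Lemma 3. Each contribution tends to $1/2$ as $\ell\to0$. We fix $\ell$ so that $\Sigma_0(L_+)\ge N-\frac12-\frac1{32}$.

The level set $\{S=1+\theta\varepsilon\}$ is finite for every $(L,\mathbf k)$. By compactness, $\|h(S)-h_0(S)\|_{L^1}\to0$ uniformly as the tolerance tends to zero. Convolution is a contraction in $L^1$, so we can fix $h$ with $|\Sigma-\Sigma_0|\le\frac1{32}$.

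Since $\Sigma$ is uniformly continuous, there is $d_0>0$ such that
$$
\begin{aligned}
&\Sigma(L)<N-\tfrac34&&\text{if there are fewer than $N$ segments},\\
&\Sigma(L)\ge N-\tfrac58&&\text{if }L_+-d_0\le L\le L_+ .
\end{aligned}\tag{19}
$$

It remains to show that the growing system follows the branch. Pull it back to $[0,L_0]$ by
$$
x=x_0+(L-L_0)\vartheta(x_0),
$$
where $\vartheta$ is smooth and nondecreasing, equal to $0$ near $0$ and to $1$ near $L_0$.

The resulting parabolic system has boundary conditions independent of $L$, coefficients smooth in $L$, and a first-order term proportional to $\dot L$. Together with (6), it is locally well posed in $H^1$, by contraction and $L^2$ maximal regularity. The maximum principle gives $F,E\ge0$, so $0\le\dot L\le V_0$.

Let $\mathbf Z_L$ be the full steady state $(A,B,F,E)$ at frozen $L$. Its linearization is block triangular. The $(A,B)$ block is stable by Proposition 2, the $F$ block by decay, and the $E$ block by absorption at the tip.

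Thus $\mathbf Z_L$ is Lipschitz in $L$, by the implicit function theorem. It is also exponentially stable in $H^1$, by the principle of linearized stability [17, Ch. 5]. Compactness gives uniform $r_1,t_1>0$ such that, in time $t_1$, the frozen flow reduces any distance at most $r_1$ from $\mathbf Z_L$ by a factor of at least $4$.

On a time interval $I$ of length $t_1$, the true and frozen equations differ by a forcing bounded in $L^2(I;L^2)$ by $C\|\dot L\|_{L^2(I)}$. Maximal regularity bounds the difference of their solutions in $H^1$ by a multiple of the same quantity. At the endpoints of successive intervals $I_i$, the distances $e_i$ from $\mathbf Z_{L(t)}$ therefore satisfy
$$
e_{i+1}\le\tfrac14e_i+C\|\dot L\|_{L^2(I_i)}.\tag{20}
$$
Within $I_i$, the distance is at most $C(e_i+\|\dot L\|_{L^2(I_i)})$.

At $L=L_0$ the reservoir is uniform. The frozen $(A,B)$ problem is then an $O(\varepsilon^2)$ perturbation of one with a stable uniform state. Its steady state attracts a ball of radius $r_0$ independent of $\varepsilon$, and coincides with the state (13) by local uniqueness. The damped linear equations for $F$ and $E$ converge with it.

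For small $V_0$, the true solution therefore comes as close to the branch as we wish while $L$ is still near $L_0$. By (20), it stays that close while $L\le L_+$. We choose $V_0$ so that, after the initial stage,
$$
\Big|\frac{k_6E(L,t)}{k_5\ell}-\Sigma(L)\Big|<\frac18 .
$$
By (6) and (19), $\dot L=0$ whenever $L\in[L_+-d_0,L_+]$. The solution is consequently global, and $L(t)$ increases to some $L_\infty<L_+$.

Since $\dot L$ is bounded and integrable, $\|\dot L\|_{L^2(I_i)}\to0$. Eq. (20) then gives convergence to $\mathbf Z_{L_\infty}$.

If $\Sigma(L_\infty)<N-\frac34$, Eq. (6) would give $\dot L\ge cV(t)$ for large $t$. This contradicts $\int V=\infty$. By (19), the final state has at least $N$ segments, and by Lemma 3 it has at most $N$. Parts (i) and (ii) are proved.

### 3.5 The wavelength

Take $\eta=1$ and return to scaled units. The implicit function theorem applied to (13) gives, for $i\ge2$,
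$$
x_i=(i-1)\lambda_c+\varepsilon\,\Xi\big(\varepsilon(i-1)\lambda_c,\varepsilon\big)+O(\varepsilon^5),
$$
with $\Xi$ smooth.

Write $\alpha=re^{i\varphi}$ and $\omega=r'/r$, so that $r,\varphi,\omega=O(\varepsilon)$. The first harmonic of $S-1$ is $Qre^{i(\varphi-2\omega/q)}+O(\varepsilon^3)$. Its even harmonics of order $\varepsilon^2$ have zero slope at the cell centres, to leading order.

The maxima therefore satisfy $qx+\varphi-3\omega/q\in2\pi\mathbb Z$, up to $O(\varepsilon^2)$. This identifies $\Xi(\cdot,0)$. Taking second differences gives
$$
\lambda_{i+1}-\lambda_i=-\frac{\lambda_c^2}{q}\,q_{\rm loc}'(x_i)+O(\varepsilon^4),\qquad q_{\rm loc}=q+\varphi'-\frac{3\omega'}{q}.\tag{21}
$$

To find $\varphi'$, we carry the expansion one order further, as in the theory of ramps [4]. With $\beta=-2iq\omega\alpha$, the quantities in (9) become
$$
n_2=(m/2-2iq\omega)\alpha^2,\qquad \Delta_2=-3Q+8iq\omega,
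$$
while $n_0$ and $\Delta_0$ are unchanged. Eq. (10) gives $n_1=(-g+iq\omega g_1)r^2\alpha+O(\varepsilon^5)$, where
$$
\begin{aligned}
g_1&=-2mU(Q)+mU(-3Q)-2W(-3Q)+4mW'(-3Q)-\tfrac12\\
&=\frac{76Q^4+236Q^3-270Q^2+37Q+8}{54Q^3}.
\end{aligned}
$$
Eliminating $\beta$ from (8) gives
$$
4Q\alpha''-(1+Q)s\alpha+\chi n_1=iq\Big(4\alpha'''-2s\alpha'-\frac4ps'\alpha+2n_1'\Big)+O(\varepsilon^5).
$$
Multiply by $\bar\alpha$, take imaginary parts and integrate to infinity. At leading order,
$$
4q\varphi'=\frac{4r''}r-2\omega^2-s+\Big(\frac4p-1\Big)\frac1{r^2}\int_x^\infty s'r^2-\frac{6g+\chi g_1}4r^2 .
$$
The envelope equation evaluates the integral:
$$
\frac1{r^2}\int_x^\infty s'r^2=\frac{4Q\omega^2}{1+Q}-s-\frac{pg}4r^2 .
$$

Rescale the envelope equation to its Painlevé II form
$$
a''=Pa,\qquad P=Y+a^2,\qquad Y\ge Y_0,\qquad a'(Y_0)=-J_1 .
$$
Here $Y$ is a positive multiple of $\varepsilon(x-\xi)$, and primes now denote derivatives in $Y$. Put $z=-a'$ and $w=z/a$.

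The quantities $s$, $pgr^2/2$ and $4Q\omega^2/(1+Q)$ become $Y$, $a^2$ and $w^2$, up to a common positive factor. Hence $q_{\rm loc}-q$ is, at leading order, a positive multiple of $\varepsilon^2\Omega(Y)$, with
$$
\Omega=\frac p{2Q}w^2+\Big(\frac{2(1+Q)}Q+\frac4p\Big)(w^2-P)+c_2a^2,\qquad 
c_2=-\frac{(1+Q)(2g+pg_1)}{4pg}.\tag{22}
$$
We have
$$
54Q^3(2g+pg_1)=62Q^5-64Q^4+146Q^3-34Q^2-28Q+8 .
$$
This polynomial is convex on $[1/3,5/12]$ and negative at both endpoints. The interval contains all admissible $Q$, so $c_2>0$.

We shall use the identities
$$
P'=1-2az,\qquad z''=(P+2a^2)z-a,\qquad w'=w^2-P .
$$
They first imply the uniform bound $z\le\max(J_1,1)$. At an interior maximum $z_m$ of $z$, with $a=a_m$, we have $P=0$ and $2a_mz_m\le1$. On the next unit interval $P\le1$, so $z\ge z_m-a_m$. Since $a$ stays positive, $z_m\le2a_m$. Thus $z_m\le1$.

*The damped end.* Let $Y\to+\infty$. As in Lemma 1, $w\ge\sqrt Y$. Hence $az=z^2/w\to0$ and $P'\to1$.

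From $(a^2w')'=-a^2P'$, we obtain
$$
w'=a^{-2}\int_Y^\infty P'a^2>0 .
$$
Since $w$ increases, this gives $w'\le1/(2w)\le1$. Therefore
$$
e^{-2wt-t^2}\le\frac{a(Y+t)^2}{a(Y)^2}\le e^{-2wt}\qquad(t\ge0),
$$
where $w=w(Y)$. It follows that $2ww'\to1$. By (22),
$$
\Omega'\to\frac p{2Q}>0,
$$
uniformly in $Y_0$.

*The saturated part.* Let $Y\to-\infty$ with $Y\ge Y_0+1$. Since $P\ge-C$, the value $\hat a=a(Y)$ tends to infinity.

On $[Y-1,Y+1]$ we have $a=\hat a+O(1)$, $\int Pa=O(1)$ and $P'=O(\hat a)$. Thus $P=O(\hat a)$, and
$$
z''=\big(2\hat a^2+O(\hat a)\big)z-\hat a+O(1).
$$
Since $z$ is bounded, the maximum principle gives $z=1/(2\hat a)+O(\hat a^{-2})$ on $[Y-\frac12,Y+\frac12]$.

There $z''=O(1)$, so $z'=O(1)$ and $P=-z'/a\to0$. Consequently $(a^2)'\to-1$, $P'\to0$ and $(w^2)'\to0$. By (22),
$$
\Omega'\to-c_2<0,
$$
again uniformly in $Y_0$. Together with (21), these two limits prove the inequalities in (iii).

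Finally, fix $Y_1>0$. Wherever $a\le1$ and $Y\le Y_1$, we have $w\le C(Y_1)$. Otherwise the solution of $w'=w^2-P$ would blow up within a unit interval.

Moreover, $a\ge1$ for $Y\le-C$, and $a(Y_0)=J_1/w(Y_0)$. Hence $a$ has a positive lower bound on $Y\le Y_1$ that is independent of $Y_0$.

In the final state, cell $N+1$ contains no segment. The envelope at $x_N$ is therefore at most a constant times $\theta+O(\varepsilon)$. For small $\theta$, the last segment thus lies beyond any prescribed $Y_1$. This proves the last assertion of (iii) and completes the proof of the theorem. ∎

The bound $a\le C/\sqrt Y$ also shows that $x_N\le\xi+C/\varepsilon$, with $C$ independent of $\Lambda$. When $\varepsilon N$ is large, most segments therefore lie in the Turing-unstable zone, where $a^2\simeq-Y$ independently of the source at the origin.

## 4 Conclusion

A growing Turing system can count its own segments. In the mechanism studied here, every well-separated edge produces the same flux of messenger, whatever the size of its segment. A single threshold at the tip then selects the number of segments, while the length of the pattern adjusts to the wavelength. Termination at a prescribed position [3] is thereby replaced by autonomous termination at a prescribed number, proved uniformly over the dynamical parameters.

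The analysis also qualifies the wavelength rule of [3]. The fastest-growing mode used there predicts a decreasing wavelength all along the gradient. In the relaxed weak pattern, the wavelength decreases in the damped end, but it increases in the saturated part for every admissible parameter set. This does not contradict the simulation of [3], which has finite amplitude and is laid down by a fast front.

The theorem has limits. Growth occurs at a moving tip rather than behind a chemical front. The amplitude is $O(\varepsilon)$, the relative changes of wavelength are $O(\varepsilon^2)$, and the gradient is much longer than the pattern. No explicit values are given for $\varepsilon$, $\ell$, $\delta$ or $V_0$, and the counting threshold needs a relative precision of order $1/N$.

The argument of Section 3.4 does not itself use small amplitude. It needs only a continuous stable branch, starting from the uniform state, along which separated segments appear one at a time. Whether such branches exist far from threshold or in the subcritical regime remains open.
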